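\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\title[Two-way geodesic lines]{Two-way geodesic lines for Thurston's metric through all thin hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geodesic line for Thurston's asymmetric metric is \emph{two-way} if its reverse is also a geodesic, up to reparametrization. We prove that, in a Teichm\"uller space of real dimension at least four, such a line passes through every point outside the preimage of a compact subset of moduli space. The lines are explicit. Split a pants decomposition into two families, whose longest curves have lengths $2a$ and $2b$. If $2\sinh a\sinh b\leq 1$, then rescaling the two families while keeping this product fixed gives a two-way line, whatever the twist parameters. The constant $1$ is optimal. The covering result also holds for the arc metric of compact surfaces with boundary. It fails for the once-punctured torus and the four-punctured sphere, where we find open sets of arbitrarily thin surfaces that lie on no two-way line.

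\bigskip
\noindent AMS Mathematics Subject Classification: 32G15; 30F60; 57K20.

\medskip
\noindent Keywords: Teichm\"uller space, Thurston's asymmetric metric, arc metric, two-way geodesic, pair of pants, Fenchel--Nielsen coordinates.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the geodesic lines of Thurston's asymmetric metric \cite{Thurston} that remain geodesic, up to reparametrization, when their orientation is reversed. We call them \emph{two-way lines}, and we ask which points of Teichm\"uller space lie on one.

The first two-way lines were found by Papadopoulos and Th\'eret \cite{PT}. They glue, without twisting, pairs of pants whose boundary components all have the same length, and they let this length vary. This gives finitely many lines in each moduli space. Papadopoulos and Yamada \cite{PY} extended the underlying construction of geodesics to arbitrary right-angled hexagons. Huang and Papadopoulos \cite{HP} obtained two-way geodesics by deforming one-holed tori inside a closed surface. More recently, Nolte \cite{Nolte} constructed very flexible two-way \emph{segments} of any given finite length. They start at surfaces on which all the curves of a pants decomposition are shorter than a constant depending on that length, and along them one of these curves is lengthened while another is shortened. We use the same idea of lengthening and shortening disjoint curves. Our lines are complete, however, and they need only one short curve.

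Divide a pants decomposition of a hyperbolic surface $X$ into two nonempty families, and let $2a$ and $2b$ be the largest lengths in each. We multiply the lengths in each family by a common factor so that $\sinh a\sinh b$ stays constant, and we keep each twist proportional to the corresponding length. Theorem \ref{th:main} says that this path is a two-way line whenever
\[2\sinh a\,\sinh b\leq 1.\]
There is no symmetry assumption and no condition on the twists, so these lines fill open subsets of Teichm\"uller space. The constant $1$ cannot be increased (Proposition \ref{prop:sharp}).

Let $S$ have genus $g$ and $n$ punctures, with $3g-3+n\geq2$. We deduce that \emph{every hyperbolic structure on $S$ with a simple closed geodesic of length at most $2e^{-\pi|\chi(S)|}$ lies on a two-way line} (Theorem \ref{th:thin}). The surfaces that are missed therefore form a relatively compact subset of moduli space. The analogous statement holds for the arc metric on compact surfaces with boundary (Theorem \ref{th:boundary}).

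One would like a two-way line through every point of every Teichm\"uller space. We show that this is false: when $3g-3+n=1$, there are open sets of arbitrarily thin surfaces that lie on no two-way line (Theorem \ref{th:torus}). Thus two-way lines cover a neighborhood of infinity in moduli space if and only if $3g-3+n\geq 2$. In that range we do not know whether they also cover the remaining compact part.

We do not construct Lipschitz maps. We estimate the lengths of simple arcs in pairs of pants (Sections \ref{s:pants} and \ref{s:deform}), and the optimal maps then exist by Thurston's theorem.

\section{Distances between boundary points of a pair of pants}\label{s:pants}

Let $P$ be a hyperbolic pair of pants with geodesic boundary components $\partial_1,\partial_2,\partial_3$ of lengths $2x_1,2x_2,2x_3$. We allow $x_i=0$, in which case $\partial_i$ is a cusp. The arcs we measure never end at a cusp. The three seams cut $P$ into two isometric right-angled hexagons, with an ideal vertex for each cusp.

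Consider an essential simple arc in $P$ with endpoints on the boundary. After renumbering, either it joins $\partial_1$ to $\partial_2$ (\emph{type I}), or it joins $\partial_1$ to itself and separates $\partial_2$ from $\partial_3$ (\emph{type II}). Each type is a single homotopy class if the endpoints may slide along the boundary.

We fix a lift $H$ of one of the hexagons to the universal cover of $P$, seen as a subset of $\mathbb{H}^2$. Let $g_i$ be the boundary geodesic that contains the side of $H$ lying over $\partial_i$, and let $\sigma_{ij}$ be the geodesic that contains the seam of $H$ between $\partial_i$ and $\partial_j$. We parametrize $g_1$ and $g_2$ by arc length, starting from $\sigma_{12}$ and going towards $H$.

An arc of type I has a lift joining a point of $g_1$, with parameter $u$, to a point of $g_2$, with parameter $v$. An arc of type II has a lift joining the point of $g_1$ with parameter $u$ to the mirror image in $\sigma_{23}$ of the point of $g_1$ with parameter $v$. In both cases $u$ and $v$ are arbitrary real numbers, and we let $D$ be the distance between the two endpoints.

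\begin{lemma}\label{lem:distance}
We have
\begin{equation}\label{eq:D}
\sinh^2\frac D2=\sinh^2\frac{u-v}{2}+G^2,
\end{equation}
where $G>0$ is given in type I by
\begin{equation}\label{eq:GI}
G^2=\frac{\cosh x_3+\cosh(x_1-x_2)}{2\sinh x_1\sinh x_2}\,\cosh u\cosh v,
\end{equation}
and in type II by
\begin{equation}\label{eq:GII}
G^2=h(u)h(v),\qquad h(u)=\frac{\cosh x_3\cosh u+\cosh x_2\cosh(x_1-u)}{\sinh x_1}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may assume that there is no cusp. The length $\eta$ of the seam between $\partial_1$ and $\partial_2$ satisfies
\[\cosh\eta=\frac{\cosh x_3+\cosh x_1\cosh x_2}{\sinh x_1\sinh x_2};\]
see \cite[Chapter 2]{Buser} for this and the other trigonometric formulae we use. In type I,
\[\cosh D=\cosh\eta\cosh u\cosh v-\sinh u\sinh v=\cosh(u-v)+(\cosh\eta-1)\cosh u\cosh v,\]
which gives (\ref{eq:GI}).

For type II we use the hyperboloid model. Let $p(u)$ be the point of $g_1$ with parameter $u$, and let $\nu$ be the unit normal to $\sigma_{23}$ pointing towards $g_1$. Then $\langle p(u),\nu\rangle$ is the hyperbolic sine of the distance from $p(u)$ to $\sigma_{23}$, and it is a linear combination of $\cosh u$ and $\sinh u$. At $u=0$ it equals $\cosh\eta\sinh x_2=h(0)$. Exchanging the indices $2$ and $3$, we see that at $u=x_1$ it equals $h(x_1)$. Hence it equals $h(u)$ for all $u$. The reflection in $\sigma_{23}$ is $p\mapsto p-2\langle p,\nu\rangle\nu$, so $\cosh D=\cosh(u-v)+2h(u)h(v)$.
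\end{proof}

We shall also need these formulae in a form in which all coefficients are positive. We write $C(x)=e^x+e^{-x}$.

\begin{lemma}\label{lem:positive}
In type I, with $\Delta=4\sinh x_1\sinh x_2$,
\begin{equation}\label{eq:posI}
\Delta\, C(D)=\sum_{\epsilon=\pm1}e^{\epsilon u}\Big[C(x_3)C(v)+e^{x_1}C(x_2-\epsilon v)+e^{-x_1}C(x_2+\epsilon v)\Big].
\end{equation}
In type II, with $\Delta=4\sinh^2x_1$,
\begin{equation}\label{eq:posII}
\begin{split}
\Delta\, C(D)={}&C(2x_1)C(u-v)+2C(u+v)+C(2x_3)C(u)C(v)\\
&+C(x_2)^2C(x_1-u)C(x_1-v)\\
&+C(x_2)C(x_3)\big[C(u)C(x_1-v)+C(x_1-u)C(v)\big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
In type I, the formula for $\cosh D$ in the preceding proof reads
\[\Delta\, C(D)=C(x_3)C(u)C(v)+C(x_1+x_2)C(u-v)+C(x_1-x_2)C(u+v),\]
and we collect the terms in $e^{u}$ and $e^{-u}$. In type II it reads
\[\Delta\, C(D)=(C(2x_1)-2)\,C(u-v)+k(u)k(v),\]
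where $k(u)=C(x_3)C(u)+C(x_2)C(x_1-u)$. The negative term is cancelled because
\[C(x_3)^2C(u)C(v)=C(2x_3)C(u)C(v)+2C(u-v)+2C(u+v).\qedhere\]
\end{proof}

\section{Lengthening some boundary components and shortening the others}\label{s:deform}

We set $\varphi(x)=x\coth x$, with $\varphi(0)=1$. If $x>0$ depends on time, then the derivative of $\log\sinh x$ is $\varphi(x)\,\dot x/x$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[\rm (i)]
\item The function $\varphi$ is increasing and convex on $[0,\infty)$.
\item The function $\log(2\sinh x)-\varphi(x)$ is increasing and negative on $(0,\infty)$.
\item If $0\leq m\leq a$, then
\[\sinh(a+m)\leq 2\sinh a\cosh m\quad\text{and}\quad\varphi(a)+m\tanh m\leq\varphi(a+m).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi$ is even and $\varphi''=2(\varphi-1)/\sinh^2x\geq0$, which gives (i). The function in (ii) has derivative $x/\sinh^2x$ and tends to $0$ at infinity. The first inequality in (iii) amounts to $\tanh m\leq\tanh a$. For the second, convexity gives $\varphi(a+m)-\varphi(a)\geq\varphi(2m)-\varphi(m)=m\tanh m$.
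\end{proof}

We now deform the pair of pants. Let $a=a(t)$ and $b=b(t)$ be positive functions such that $\dot a=a$ and $\sinh a\sinh b$ is constant. Then
\[\dot b=-rb,\qquad\text{where } r=\varphi(a)/\varphi(b).\]
Each boundary component of $P$ is assigned to one of two classes, $\A$ or $\B$, and the cusps are put in $\B$. We assume that
\begin{itemize}
\item if $\partial_i\in\A$, then $x_i/a$ is constant and at most $1$;
\item if $\partial_i\in\B$, then $x_i/b$ is constant and at most $1$.
\end{itemize}
We follow an arc of type I or II during this deformation, keeping each of $u$ and $v$ proportional to the length of the boundary component that carries the corresponding endpoint.

Each of the five quantities $x_1,x_2,x_3,u,v$ is attached to a boundary component, and we call it an $\A$-variable or a $\B$-variable accordingly. A linear form $L$ in the $\A$-variables satisfies $\dot L=L$. A linear form $M$ in the $\B$-variables satisfies $\dot M=-rM$, so $\cosh M$ is nonincreasing. Moreover,
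\begin{equation}\label{eq:rates}
\frac{d}{dt}\log\sinh x_i=
\begin{cases}
\varphi(x_i)&\text{if }\partial_i\in\A,\\
-r\varphi(x_i)\geq-\varphi(a)&\text{if $\partial_i\in\B$ is not a cusp.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:arc}
If $2\sinh a\sinh b\leq1$, then $\dot D\leq D$.
\end{proposition}

\begin{proof}
\emph{First case: at least one endpoint lies on a component of class $\A$.} We may assume that this component is $\partial_1$. In (\ref{eq:posI}) and (\ref{eq:posII}), the argument of each factor $C$ involves variables of one class only. We expand into exponentials the factors that involve $\A$-variables, and we leave the others as they are. Repeating terms when necessary, we obtain
\[C(D)=\sum_k z_k,\qquad z_k=\frac{e^{L_k}B_k}{\Delta}.\]
Here $L_k$ is a linear form in the $\A$-variables in which $u$ has coefficient $\pm1$, and $B_k$ is a possibly empty product of factors $C(M)$, with $M$ linear in the $\B$-variables. In particular $B_k\geq1$ and $\dot B_k\leq0$. Therefore
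\[\frac{\dot z_k}{z_k}\leq L_k-\frac{\dot\Delta}{\Delta}=\log z_k+\Big(\log\Delta-\frac{\dot\Delta}{\Delta}-\log B_k\Big).\]

We claim that the expression in parentheses is nonpositive. If both endpoints lie on components of class $\A$, this follows from (\ref{eq:rates}) and Lemma \ref{lem:phi}(ii). Otherwise the arc is of type I and $\partial_2\in\B$. Every term of (\ref{eq:posI}) then has a factor $C(v)$ or $C(x_2\pm v)$, so $B_k\geq 2$. On the other hand, by (\ref{eq:rates}) and Lemma \ref{lem:phi}(ii),
\begin{align*}
\log\Delta-\frac{\dot\Delta}{\Delta}&\leq\big(\log(2\sinh a)-\varphi(a)\big)+\big(\log(2\sinh b)+\varphi(a)\big)\\
&=\log(4\sinh a\sinh b)\leq\log2.
\end{align*}
This proves the claim, and we get
\[2\sinh D\cdot\dot D=\sum_k\dot z_k\leq\sum_kz_k\log z_k.\]

Let $Z_\pm$ be the sum of those $z_k$ in which $u$ has coefficient $\pm1$. Then $Z_\pm=K_\pm e^{\pm u}$, where $K_\pm>0$ does not depend on $u$. Since $Z_++Z_-=C(D)\geq2$ for every value of $u$, we have $Z_+Z_-=K_+K_-\geq1$. Thus $Z_+$ and $Z_-$ lie between $e^{-D}$ and $e^D$, and their sum is $e^D+e^{-D}$. By the convexity of $z\log z$,
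\[\sum_kz_k\log z_k\leq Z_+\log Z_++Z_-\log Z_-\leq De^D-De^{-D}=2D\sinh D.\]
Hence $\dot D\leq D$.

\medskip
\emph{Second case: both endpoints lie on components of class $\B$.} We define a number $m\in[0,a]$ as follows. In type I, $m=x_3/2$ if $\partial_3\in\A$, and $m=0$ otherwise. In type II, $m$ is the largest $\A$-variable among $x_2$ and $x_3$, and $m=0$ if there is none. We claim that
\begin{equation}\label{eq:G}
G\geq\frac{\cosh m}{\sinh b}\qquad\text{and}\qquad\frac{\dot G}{G}\leq\varphi(a)+m\tanh m.
\end{equation}

In type I, the sum $\cosh x_3+\cosh(x_1-x_2)$ is at least $2\cosh^2m$. Its logarithmic derivative is nonpositive if $\partial_3\in\B$, and it is at most
\[\frac{x_3\sinh x_3}{\cosh x_3+1}=2m\tanh m\]
if $\partial_3\in\A$. The factor $\cosh u\cosh v$ is at least $1$ and is nonincreasing. So (\ref{eq:G}) follows from (\ref{eq:GI}) and (\ref{eq:rates}).

In type II, the numerator of $h(u)$ is at least $\cosh m$, and each of its two terms has logarithmic derivative at most $m\tanh m$. The same holds for $h(v)$. So (\ref{eq:G}) follows from (\ref{eq:GII}) and (\ref{eq:rates}).

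Using (\ref{eq:D}), (\ref{eq:G}), the hypothesis and Lemma \ref{lem:phi}(iii), we obtain
\[\sinh\frac D2\geq G\geq2\sinh a\cosh m\geq\sinh(a+m),\]
and consequently
\[\frac{\dot G}{G}\leq\varphi(a+m)\leq\varphi(D/2).\]
The first term on the right of (\ref{eq:D}) is nonincreasing, since $u$ and $v$ are $\B$-variables. Differentiating (\ref{eq:D}) therefore gives
\[\sinh\frac D2\cosh\frac D2\cdot\dot D\leq2G\dot G\leq2\sinh^2\frac D2\cdot\varphi(D/2)=D\sinh\frac D2\cosh\frac D2.\qedhere\]
\end{proof}

\section{Asymmetric metrics and two-way lines}

Let $S$ be an orientable surface of genus $g$ with $n$ punctures and negative Euler characteristic. We assume that $\xi(S)=3g-3+n$ is positive. The Teichm\"uller space $\T(S)$ consists of the marked complete hyperbolic structures of finite area on $S$. Thurston's metric is
\[d(X,Y)=\log\sup_\gamma\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},\]
where $\gamma$ ranges over the essential simple closed curves. By \cite[Theorem 8.5]{Thurston}, $e^{d(X,Y)}$ is also the smallest Lipschitz constant of a homeomorphism $X\to Y$ homotopic to the identity. The supremum is unchanged, and is attained, if $\gamma$ ranges over the nonzero compactly supported measured laminations.

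A continuous path $(X_t)_{t\in\R}$ is \emph{additive} if
\[d(X_{t_1},X_{t_3})=d(X_{t_1},X_{t_2})+d(X_{t_2},X_{t_3})\quad\text{whenever }t_1\leq t_2\leq t_3.\]
It is a \emph{two-way line} if $d(X_s,X_t)=t-s$ for $s\leq t$ and the reversed path $(X_{-t})$ is additive. The following fact goes back to \cite{Thurston}.

\begin{lemma}\label{lem:lambda}
If $(X_t)$ is additive, there is a nonzero measured lamination $\lambda$ such that $\ell_\lambda(X_t)=e^{d(X_s,X_t)}\ell_\lambda(X_s)$ for all $s\leq t$. In particular, $\ell_\nu(X_t)/\ell_\lambda(X_t)$ is nonincreasing for every measured lamination $\nu$.
\end{lemma}

\begin{proof}
The projective laminations that realize $d(X_{-k},X_k)$ form a nonempty compact set. By additivity, each of them realizes $d(X_s,X_t)$ whenever $-k\leq s\leq t\leq k$. These compact sets are therefore nested, and we take $\lambda$ in their intersection.
\end{proof}

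In the Fenchel--Nielsen coordinates of a pants decomposition $\PP$, we measure each twist as a fraction of the length of the corresponding curve, and we call these real numbers the \emph{relative twists}. If $X$ and $Y$ have the same relative twists, there is a homeomorphism $X\to Y$, compatible with the markings, which sends pairs of pants to pairs of pants and seams to seams, and which multiplies arc length by a constant on each curve of $\PP$ (see \cite[Chapters 3 and 6]{Buser}).

For a compact surface with nonempty geodesic boundary, the \emph{arc metric} $J$ is defined by the same formula as $d$, with $\gamma$ ranging over essential arcs and simple closed curves, boundary components included. Doubling along the boundary is an isometric embedding from $J$ to $d$ \cite[Corollary 2.9]{LPST}. Two-way lines for $J$ are defined as above.

\section{Surfaces of finite type}

Let $\PP$ be a pants decomposition of $S$, written as the disjoint union of two nonempty families $\A$ and $\B$. Given $X\in\T(S)$, let $2a$ and $2b$ be the largest lengths of a curve of $\A$ and of a curve of $\B$ respectively. For $t\in\R$, define $a_t,b_t>0$ by
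\[a_t=e^ta,\qquad\sinh a_t\sinh b_t=\sinh a\sinh b.\]
Let $X_t$ be the surface that has the same relative twists as $X$, and in which the lengths of the curves of $\A$ are multiplied by $a_t/a$ and those of the curves of $\B$ by $b_t/b$. Thus $X_0=X$.

\begin{theorem}\label{th:main}
If $2\sinh a\sinh b\leq1$, then for all $s\leq t$,
\[d(X_s,X_t)=\log\frac{a_t}{a_s}=t-s\qquad\text{and}\qquad d(X_t,X_s)=\log\frac{b_s}{b_t}.\]
In particular, $(X_t)_{t\in\R}$ is a two-way line through $X$.
\end{theorem}

\begin{proof}
The lengths of the curves of $\A$ are multiplied by exactly $e^{t-s}$ between $X_s$ and $X_t$, and the curves of $\B$ are shortened. Let $\gamma$ be a simple closed geodesic of $X_s$ that is not in $\PP$. The curves of $\PP$ cut it into finitely many essential simple arcs, each of which is of type I or II in its pair of pants.

For $t'\in[s,t]$, we carry these arcs to $X_{t'}$ by the homeomorphism described in the previous section, and we straighten each of them while keeping its endpoints fixed. The result is a closed curve homotopic to $\gamma$. For each arc, the parameters $u$ and $v$ stay proportional to the lengths of the boundary components that carry the endpoints. By Proposition \ref{prop:arc}, the length $D(t')$ of the straightened arc satisfies $D(t)\leq e^{t-s}D(s)$. Summing over the arcs, we get $\ell_\gamma(X_t)\leq e^{t-s}\ell_\gamma(X_s)$. This proves the first formula.

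The hypothesis is symmetric in $\A$ and $\B$. Exchanging the two families produces the same path, run backwards and parametrized by $\log(b_t/b)$. This proves the second formula.
\end{proof}

\begin{theorem}\label{th:thin}
Suppose that $\xi(S)\geq2$. Every $X\in\T(S)$ that has a simple closed geodesic of length at most $2e^{-\pi|\chi(S)|}$ lies on a two-way line. In particular, the points that lie on no two-way line project to a relatively compact subset of moduli space.
\end{theorem}

\begin{proof}
By Parlier's version of Bers' theorem \cite[Theorem 1.1]{Parlier}, $X$ has a pants decomposition $\PP$ whose curves have length at most $R=\operatorname{area}(X)=2\pi|\chi(S)|$. Let $\beta$ be the short geodesic. Put $y=e^{-R/2}$, so that $\ell_\beta(X)/2\leq y$. Since $\sinh y\leq y/(1-y^2)$ and $2\sinh(R/2)=(1-y^2)/y$, we have
\[2\sinh\frac R2\,\sinh\frac{\ell_\beta(X)}2\leq1.\]
By the collar lemma, two simple closed geodesics that cross have lengths $\ell,\ell'$ with $\sinh(\ell/2)\sinh(\ell'/2)>1$. Hence $\beta$ crosses no curve of $\PP$, and so $\beta\in\PP$. We apply Theorem \ref{th:main} with $\B=\{\beta\}$ and $\A=\PP\setminus\{\beta\}$, which is nonempty because $\xi(S)\geq2$. The last statement follows from Mumford's compactness theorem.
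\end{proof}

\begin{theorem}\label{th:boundary}
Let $\Sigma$ be a compact orientable surface with nonempty boundary and negative Euler characteristic. There is an $\varepsilon>0$ such that every hyperbolic structure on $\Sigma$ with a closed geodesic or an essential arc of length at most $\varepsilon$ lies on a two-way line for the arc metric.
\end{theorem}

\begin{proof}
Let $X$ be the double of such a structure, and let $\iota$ be its mirror involution. By a theorem of Buser and Sepp\"al\"a \cite{BS}, a closed hyperbolic surface with an orientation-reversing isometric involution has an invariant pants decomposition $\PP$ whose curves have length at most a constant $R$ depending only on the genus.

We take $\varepsilon=e^{-R/2}$. The shortest closed geodesic $\beta$ of $X$ is simple and has length at most $2\varepsilon$. As in the preceding proof, $\beta\in\PP$, and Theorem \ref{th:main} applies with $\B=\{\beta,\iota(\beta)\}$ and $\A=\PP\setminus\B$. The family $\A$ is nonempty because $\PP$ has at least three curves.

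The construction of $X_t$ from $(X,\A,\B)$ commutes with homeomorphisms, whether or not they preserve orientation, and $\iota$ preserves $X$, $\A$ and $\B$. Thus each $X_t$ is fixed by $\iota$, so it is the double of a structure on $\Sigma$. Since doubling is isometric, these structures form a two-way line for $J$.
\end{proof}

We now show that the constant in Theorem \ref{th:main} is optimal.

\begin{proposition}\label{prop:sharp}
Suppose that $g\geq1$ and $\xi(S)\geq2$. For every $\kappa$ with $1<2\kappa<4/3$, there are $X$, $\A$ and $\B$ with $\sinh a\sinh b=\kappa$ such that the path $(X_t)$ is not additive.
\end{proposition}

\begin{proof}
Choose $\PP$ containing a curve $\alpha$ that bounds a one-holed torus. Let $\beta$ be the curve of $\PP$ inside that torus, and let $\B=\{\beta\}$. Choose $X$ so that $\alpha$ is a longest curve of $\A$, so that $\sinh a\sinh b=\kappa$, and so that the seam joining the two sides of $\beta$ closes up into a geodesic $\gamma$. This seam then closes up in every $X_t$. By (\ref{eq:GI}) with $u=v=0$,
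\[\sinh\frac{\ell_\gamma(X_t)}2=\frac{\cosh(a_t/2)}{\sinh b_t}=\frac{\sinh a_t\cosh(a_t/2)}{\kappa}.\]
Let $\rho(t)=\ell_\gamma(X_t)/\ell_\alpha(X_t)$. As $t\to-\infty$, we have $\rho(t)\to1/\kappa>3/2$. As $t\to+\infty$, we have
\[\rho(t)=\frac32-\frac{\log(2\kappa)+o(1)}{a_t},\]
which tends to $3/2$ from below. So $\rho$ is not monotone.

Suppose that the path is additive, and let $\lambda$ be given by Lemma \ref{lem:lambda}. Since $\ell_\alpha/\ell_\lambda$ is nonincreasing, $\ell_\lambda(X_t)\to0$ as $t\to-\infty$. The lengths of all the curves of the pants decomposition $\A\cup\{\gamma\}$ also tend to $0$. By the collar lemma, $\lambda$ crosses none of them, so it is a weighted sum of these curves. Along the path we therefore have
\[p\,\frac{\ell_\alpha}{\ell_\lambda}+q\,\frac{\ell_\gamma}{\ell_\lambda}=1\]
for some constants $p,q\geq0$. Both quotients are nonincreasing, so at least one of them is constant. Then $\rho$ is monotone, which is a contradiction.
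\end{proof}

\begin{remark}
The same formulae recover the two-way property of the lines of \cite{PT}, under a weaker hypothesis on the twists. Let $S$ be closed, give all the curves of $\PP$ the length $2x$ with $x=e^t$, and keep the relative twists fixed. The first case of Proposition \ref{prop:arc}, with $\B$ empty, shows that this path is a geodesic, as in \cite{PT,PY}.

The seams have a common length $\eta$, with $\sinh(\eta/2)=1/(2\sinh(x/2))$. The quotient $G/\sinh(\eta/2)$ equals $\sqrt{\cosh u\cosh v}$ in type I and
\[2\cosh x\,\sqrt{\cosh(u-x/2)\cosh(v-x/2)}\]
in type II. By (\ref{eq:D}), $\sinh(D/2)/\sinh(\eta/2)$ is thus at least $1$ and is nondecreasing in $x$. When $x$ decreases, we get $\varphi(D/2)\dot D/D\leq\varphi(\eta/2)\dot\eta/\eta$. Since $D\geq\eta$, this gives $\dot D/D\leq\dot\eta/\eta$. The line is therefore two-way as soon as \emph{one} closed geodesic is a union of seams.
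\end{remark}

\section{The once-punctured torus and the four-punctured sphere}

In this section we prove that the hypothesis $\xi(S)\geq2$ in Theorem \ref{th:thin} is necessary.

\begin{theorem}\label{th:torus}
Suppose that $\xi(S)=1$, and let $\beta$ be an essential simple closed curve on $S$. There is an open set $U\subset\T(S)$, on which $\ell_\beta$ takes all sufficiently small positive values, such that no two-way line meets $U$.
\end{theorem}

The Teichm\"uller spaces of the two surfaces with $\xi=1$ are both identified with that of the orbifold $(2,2,2,\infty)$. Under this identification, the lengths of simple closed geodesics of the same slope differ by a factor of $2$, so the two spaces are isometric. We may therefore assume that $S$ is the once-punctured torus.

We identify measured laminations with vectors of $\R^2$ up to sign. The simple closed curves are the primitive vectors of $\mathbb{Z}^2$, and the intersection number is $i(\lambda,\mu)=|\det(\lambda,\mu)|$. By a theorem of McShane and Rivin \cite{MR}, the length function of a surface $X$ is a norm $N_X$ on $\R^2$. This norm is strictly convex. Indeed, otherwise it would be linear on an open cone. Such a cone contains a basis $(\gamma,\gamma')$ of $\mathbb{Z}^2$, whereas smoothing the crossing of the two geodesics gives $N_X(\gamma+\gamma')<N_X(\gamma)+N_X(\gamma')$.

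Let $(X_t)$ be a two-way line and write $N_t=N_{X_t}$. Let $\lambda$ and $\mu$ be the laminations given by Lemma \ref{lem:lambda} for the line and for its reverse. The next lemma is close in spirit to Walsh's description of horofunctions \cite{Walsh}.

\begin{lemma}\label{lem:orth}
The vectors $\lambda$ and $\mu$ are independent. For $w=p\lambda+q\mu$ we have
\[\lim_{t\to+\infty}\frac{N_t(w)}{N_t(\lambda)}=|p|,\qquad\lim_{t\to-\infty}\frac{N_t(w)}{N_t(\mu)}=|q|,\]
and, for all $t$,
\begin{equation}\label{eq:orth}
N_t(w)\geq\max\big\{|p|\,N_t(\lambda),\ |q|\,N_t(\mu)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $N_t(\lambda)=e^tN_0(\lambda)$, and $N_t(\mu)$ is nonincreasing. So $N_t(\mu)/N_t(\lambda)$ tends to $0$ as $t\to+\infty$ and to $\infty$ as $t\to-\infty$. This gives the independence and, by the triangle inequality, the two limits. By Lemma \ref{lem:lambda}, $N_t(w)/N_t(\lambda)$ is nonincreasing and $N_t(w)/N_t(\mu)$ is nondecreasing. This gives (\ref{eq:orth}).
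\end{proof}

\begin{lemma}\label{lem:twist}
There are absolute constants $\delta_0,\varepsilon_0>0$ with the following property. If $\gamma$ is a simple closed curve proportional to neither $\lambda$ nor $\mu$, then
\[\delta:=\frac{i(\lambda,\mu)}{i(\lambda,\gamma)\,i(\mu,\gamma)}\leq\delta_0,\qquad\text{and}\qquad N_t(\gamma)\geq\varepsilon_0\ \text{ for all }t.\]
\end{lemma}

\begin{proof}
Complete $\gamma$ to a basis $(\gamma,\gamma')$ of $\mathbb{Z}^2$. After rescaling, $\lambda=\gamma'+l\gamma$ and $\mu=\gamma'+m\gamma$. Replacing $\gamma$ by $-\gamma$ if necessary, we have $\delta=l-m$. Put
\[f_t(z)=N_t(\gamma'+z\gamma),\qquad c=N_t(\gamma)/2,\qquad W=2\log\coth c,\qquad E=2c+2.\]
For integers $k$, the standard formula for a geodesic that crosses $\gamma$ once is
\begin{equation}\label{eq:torus}
\cosh\frac{f_t(k)}2=\coth c\,\cosh\big(c(k-\theta)\big),
\end{equation}
where $\theta=\theta(t)$ is, up to sign and origin, the relative twist along $\gamma$. In particular $\theta$ is continuous.

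By (\ref{eq:torus}), $f_t(k)$ differs from $W+2c|k-\theta|$ by at most $2\log2$. As functions of $z$, both $f_t(z)$ and $2c|z-\theta|$ are $2c$-Lipschitz. Rounding $z$ to the nearest integer, we get
\begin{equation}\label{eq:approx}
\big|f_t(z)-W-2c|z-\theta|\big|\leq E\qquad(z\in\R).
\end{equation}
Applying (\ref{eq:orth}) to $\gamma=(\lambda-\mu)/\delta$ and to $\gamma'+z\gamma$, we also get
\begin{equation}\label{eq:two}
f_t(m)\leq2c\delta,\qquad f_t(z)\geq\frac{|z-m|}{\delta}\,f_t(l).
\end{equation}

Suppose that $\delta\geq32$. By Lemma \ref{lem:orth}, $f_t(z)/f_t(l)\to|z-m|/\delta$ as $t\to+\infty$. So for $k=\lceil m\rceil$ and large $t$ we have $f_t(k)<f_t(k+1)$, and (\ref{eq:torus}) gives $\theta<m+3/2$. In the same way, $\theta>l-3/2$ when $t$ is sufficiently negative. Hence there is a time at which $\theta=m+3\delta/4$.

At that time, (\ref{eq:approx}) and the first inequality of (\ref{eq:two}) give
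\[W+\tfrac32c\delta-E\leq2c\delta,\qquad\text{that is,}\qquad W\leq\tfrac12c\delta+E.\]
The second inequality of (\ref{eq:two}), with $z=\theta$, gives
\[W+E\geq\tfrac34\big(W+\tfrac12c\delta-E\big),\qquad\text{that is,}\qquad W\geq\tfrac32c\delta-7E.\]
Therefore $c\delta\leq8E=16c+16$. Since $\delta\geq32$, it follows that $c\delta\leq32$ and $c\leq1$, and then $W\leq20$. Thus $c\geq\tanh c\geq e^{-10}$, and $\delta\leq32e^{10}$. We take $\delta_0=32e^{10}$.

Finally, at any time, (\ref{eq:approx}) and (\ref{eq:two}) give
\[2\log\coth c\leq f_t(m)+E\leq2c\delta_0+2c+2.\]
This bounds $c$ below by an absolute positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}]
Complete $\beta$ to a basis $(\beta,\beta')$ of $\mathbb{Z}^2$. By strict convexity, the function $z\mapsto N_X(\beta'+z\beta)$ has a unique minimum point $z(X)$, and this point depends continuously on $X$. We set
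\[U=\{X:\ \ell_\beta(X)<\varepsilon_0,\ \ 0<z(X)<1/\delta_0\}.\]
This set is open. A Dehn twist along $\beta$ changes $z(X)$ by $\pm1$, so $z(X)$ takes every real value on each Fenchel--Nielsen twist line about $\beta$. Hence $\ell_\beta$ takes every value of $(0,\varepsilon_0)$ on $U$.

Suppose that a two-way line passes through a point $X\in U$. Since $\ell_\beta(X)<\varepsilon_0$, Lemma \ref{lem:twist} shows that one of $\lambda$ and $\mu$ is proportional to $\beta$. The other is proportional to $\beta'+z\beta$ for some $z$. By (\ref{eq:orth}), adding a multiple of $\beta$ to this vector does not decrease its norm $N_X$, so $z=z(X)$. Now $\beta'$ is proportional to neither $\lambda$ nor $\mu$, and
\[\frac{i(\lambda,\mu)}{i(\lambda,\beta')\,i(\mu,\beta')}=\frac1{z(X)}>\delta_0.\]
This contradicts Lemma \ref{lem:twist}.
\end{proof}

Theorems \ref{th:thin} and \ref{th:torus} leave one case undecided.

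\begin{question}
Suppose that $\xi(S)\geq2$. Does a two-way line also pass through every point of the thick part of $\T(S)$?
\end{question}

\end{document}
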